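\documentclass[a4paper,UKenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\newcommand{\eps}{\varepsilon}
\newcommand{\lca}{\operatorname{lca}}
\newcommand{\wt}{\operatorname{wt}}

\title{Approximate Dynamic Nearest Neighbors in a Polygonal Domain with Linear Space and Logarithmic Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Computational Geometry}
\keywords{dynamic data structure, geodesic distance, nearest neighbor search}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a polygonal domain with $n$ vertices, and let $S$ be a set of $m$ point sites in $P$ that changes by insertions and deletions. For every fixed $\eps>0$, we show how to report $(1+\eps)$-approximate geodesic nearest neighbors using $O(n+m)$ space and $O(\log(n+m))$ worst-case time per query and per update. The space and the query time are optimal. The previous best structure, by van der Laan, Staals, and Theunissen, needs $O((n+m)\log(n+m))$ space and $O(\log m\log(n+m))$ time, with amortized updates. Our dependence on $\eps$ is no worse than theirs, and a variant with more space lowers the factor $1/\eps^2$ in the running times to nearly $1/\eps$. We also obtain a linear-space structure for approximate 2-point shortest path queries. All structures are deterministic and work on a Real-RAM without the floor function.
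\end{abstract}

\section{Introduction}

A nearest neighbor query asks for the site in a set $S$ that is closest to a given point $q$. When travel is restricted by obstacles, the relevant distance $d(q,s)$ is the length of a shortest path from $q$ to $s$ inside a polygonal domain $P$. If $P$ has holes, the known structures that evaluate $d$ exactly in polylogarithmic time need space that is a high-degree polynomial in the number $n$ of vertices~\cite{BMS}. It is therefore natural to ask only for an \emph{$\eps$-close} site, that is, a site at distance at most $(1+\eps)d(q,S)$.

Van der Laan, Staals, and Theunissen~\cite{LST} recently gave an efficient solution for a dynamic set of $m$ sites. It uses $O(\frac{n+m}{\eps}\log n+\frac m\eps\log m)$ space. Queries and amortized insertions take $O(\frac1{\eps^2}\log n+\frac1\eps\log n\log m+\frac1\eps\log^2m)$ time, and amortized deletions avoid the first of these three terms. For fixed $\eps$, we remove a logarithmic factor from each of these bounds. Throughout, $0<\eps\le1/2$, and $\log x$ stands for $\max\{1,\log_2x\}$.

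\begin{theorem}\label{thm:main}
Let $P$ be a polygonal domain with $n$ vertices. A dynamic set $S$ of $m$ sites in $P$ can be stored in $O(\frac n\eps\log\frac1\eps+\frac m\eps)$ space so that, in the worst case,
\begin{itemize}
\item a query $q\in P$ takes $O(\frac1{\eps^2}\log n+\frac1\eps\log\frac1\eps\log m)$ time and returns a site $s$ and a number $\hat d$ with $d(q,s)\le\hat d\le(1+\eps)d(q,S)$, and
\item an insertion or deletion takes $O(\frac1{\eps^2}\log n+\frac1\eps\log m)$ time.
\end{itemize}
The empty structure can be built in $O(\frac n{\eps^2}\log^2n\log\frac n\eps)$ time.
\end{theorem}

For fixed $\eps$ this is linear space and $O(\log(n+m))$ time, and Section~\ref{sec:lower} shows that queries cannot be faster. The gain is not paid for by a worse dependence on $\eps$: Remark~\ref{rem:compare} checks that the bounds are at least as good as those of~\cite{LST} in every range of the parameters. With more space for the domain, we can also make the running times nearly linear in $1/\eps$.

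\begin{theorem}\label{thm:fast}
The same queries and updates can be supported in $O(\frac1\eps\log\frac1\eps\log\frac{n+m}\eps)$ worst-case time using $O(\frac n{\eps^3}\log^2\frac1\eps+m)$ space. The empty structure can be built in $O(\frac n{\eps^4}\log^4\frac n\eps)$ time.
\end{theorem}

We do not know whether the space and the time can be nearly linear in $1/\eps$ simultaneously. By inserting one point, querying with a second, and deleting the first, we also improve the $O(\frac n\eps\log n)$ space distance oracles of~\cite{LST,Thorup07}.

\begin{corollary}
There is a structure of size $O(\frac n\eps\log\frac1\eps)$ that returns a $(1+\eps)$-approximation of $d(s,t)$ for any $s,t\in P$ in $O(\frac1{\eps^2}\log n)$ time.
\end{corollary}

\subparagraph{Related Work.}
In a simple polygon, exact dynamic nearest neighbor queries take polylogarithmic time~\cite{AAS}; see~\cite{BW} for recent work on weighted sites. For domains with holes, the closest earlier results are~\cite{LST} and Thorup's oracle~\cite{Thorup07}. Both combine Clarkson's cones~\cite{Clarkson} with shortest path separators~\cite{Thorup04}, and so do we.

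Several of our tools come from planar graphs. Laish and Mozes~\cite{LM} maintain approximate nearest labeled vertices by storing rounded distances to evenly spaced portals; their space is superlinear and their operations take superlogarithmic time. Le and Wulff-Nilsen~\cite{LW} obtain a static oracle of linear size through additive error at each scale and bit packing. Chang et al.~\cite{CCLMST} cover a planar metric by $O(\eps^{-3}\log\frac1\eps)$ trees, using hierarchical partitions as in~\cite{BFN}. Their covers could replace Section~\ref{sec:tokens} for fixed $\eps$, but the dependence on $\eps$ would be worse, and we know of no near-linear time construction.

In the Euclidean plane, dynamic approximate searching in logarithmic time is classical~\cite{AMNSW,Bes,Chan,CG}. Such results are sensitive to the operations allowed on coordinates~\cite{BCHR}, so we prove the version that we need.

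\subparagraph{Model.}
Real numbers support arithmetic, square roots, and comparisons only. Indices and counters are ordinary words of $\Theta(\log\frac{n+m}\eps)$ bits. Whenever we round a real ratio, only $O(1/\eps)$ outcomes matter, and we use binary search. The domain is closed, bounded, and connected, and each edge has $P$ on exactly one side. Several sites may share a location.

\section{Global Approach}

Let $k$ be the smallest power of two that is at least $c/\eps$, for a large absolute constant $c$. It suffices to achieve relative error $O(1/k)$. No constant below depends on $k$. Let $s^*$ be a site nearest to the query point $q$, and let $d^*=d(q,s^*)$.

\subparagraph{A rough answer.}
We first approximate $d^*$ within a constant factor. This tells us the scale at which to search, and from then on an additive error is enough.

\subparagraph{Paths that pass a vertex.}
If some nearly shortest path from $q$ to $s^*$ visits a vertex, we may replace $q$ and $s^*$ by a few nearby vertices, called tokens. We group the vertices hierarchically and store a separator decomposition for each group. A token can lie in many groups, and each decomposition has logarithmic depth. However, we balance the decompositions by weight and let the query handle the heavy part of a group itself. The costs of an update then telescope. To keep the space linear, we store counters instead of lists of sites, and we spend only a constant number of bits per portal distance.

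\subparagraph{Paths that avoid the vertices.}
Otherwise $q$ sees $s^*$. We then walk away from $q$ along $k$ segments, and let rough answers determine the step lengths. One of the walks comes very close to $s^*$ within $O(\log k)$ steps. This resembles sphere tracing~\cite{Hart} and the use of proximity queries in~\cite{HKMR}.

\subparagraph{Organization.}
Section~\ref{sec:cones} defines the tokens, and Section~\ref{sec:tokens} shows how to search among them. Section~\ref{sec:nn} develops the rough structure and the walks, and proves the theorems.

\section{Estimating distances using cones}\label{sec:cones}

Let $V$ be the set of vertices of $P$, and write $|pq|$ for Euclidean distance. For $p\in P$, let $v(p)$ be a geodesically nearest vertex and let $\rho(p)=d(p,v(p))$. We find both in $O(\log n)$ time in the geodesic Voronoi diagram of $V$, which has size $O(n)$~\cite{HS}. A vertex is considered visible from itself. We use the following standard fact.

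\begin{observation}[see~\cite{LST}]\label{obs:triangle}
If $p$ sees $a$ and $b$, but $a$ does not see $b$, then the triangle $pab$ contains a vertex that is visible from $p$ and does not lie on $\overline{ab}$. In particular, any two points at geodesic distance less than $\rho(p)$ from $p$ see $p$ and each other.
\end{observation}

For each $j=8,16,\dots,k$, divide the directions into $j$ equal closed cones, with each division refining the previous one. This gives fewer than $2k$ cones. Those of angle $2\pi/k$ are \emph{narrow}. Let $C_p$ denote the cone $C$ with apex $p$, and let $\alpha\le\pi/4$ be its angle. The \emph{depth} of $x\in C_p$ is the length of the projection of $x-p$ on the axis of $C$. If $x$ has depth $h$, then $h\le|px|\le1.1h$, and any other point of depth $h$ in $C_p$ is within Euclidean distance $1.1\alpha h$ of $x$.

The \emph{gateway} of $p$ in $C$ is a vertex of least depth among those in $C_p$ that are visible from $p$, if there is one. For one cone, gateway queries take $O(\log n)$ time with $O(n)$ space and $O(n\log n)$ preprocessing~\cite{Clarkson}. The same bounds hold for ray shooting in one fixed direction. We build these structures for all cones and their bounding directions.

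\begin{lemma}\label{lem:cone}
Let $x\in C_p$ be visible from $p$.
\begin{enumerate}
\item Suppose no visible vertex in $C_p$ has smaller depth than $x$. If $y\in C_p$ is visible from $p$ and has the same depth as $x$, then $d(x,y)\le1.1\alpha|px|$.
\item If the gateway $u$ exists and is at most as deep as $x$, then $|pu|\le1.1|px|$ and $|pu|+d(u,x)\le|px|+3\alpha|pu|$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case $x$ sees $y$ by Observation~\ref{obs:triangle}. In the second, let $y$ be the point of $\overline{px}$ with the same depth as $u$. Then $d(u,y)\le1.1\alpha|pu|$ by the first case, and $|pu|+d(u,x)\le|py|+2d(u,y)+|yx|$.
\end{proof}

A \emph{token} of $p$ is a point $u$, stored together with its \emph{offset} $d(p,u)$. Its \emph{detour} to a vertex $w$ is $d(p,u)+d(u,w)-d(p,w)$, which is at most twice its offset. The \emph{range} of a gateway $u$ in a cone of angle $\alpha$ is $k\alpha|pu|$. The second part of the next lemma shows that a site needs each gateway at only a constant number of scales.

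\begin{lemma}\label{lem:gateways}
Let $p\in P$, $w\in V$, and $D\ge d(p,w)$.
\begin{enumerate}
\item Some gateway of $p$ in a narrow cone has detour $O(d(p,w)/k)$ to $w$.
\item Either $v(p)$, or a gateway whose range lies in $[D,7D]$, has detour $O(D/k)$ to $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p$ is a vertex there is nothing to prove. Otherwise a shortest path to $w$ starts with a segment from $p$ to a vertex $x$. Consider a nested sequence of cones containing $x$, one of each angle. Each has a gateway, and by Lemma~\ref{lem:cone} a gateway of range $r$ in this sequence has detour at most $3r/k$. In the narrow cone, $r\le2\pi\cdot1.1|px|\le7d(p,w)$. This proves the first claim.

Now take the widest cone of the sequence with range $r\le7D$, and let $u$ be its gateway. If its angle is $\pi/4$, then $\rho(p)\le|pu|\le9D/k$, so $v(p)$ has detour at most $18D/k$. Otherwise the next wider cone also contains $u$, so its gateway is at distance at most $1.1|pu|$. Its range is thus at most $2.2r$, but it exceeds $7D$. Hence $r\ge D$.
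\end{proof}

\section{A data structure for searching among tokens}\label{sec:tokens}

In this section all tokens lie in a fixed set $W$ of $N$ points, with $V\subseteq W\subset P$. Until Section~\ref{sec:steiner} we have $W=V$. During preprocessing, the points of $W\setminus V$ are treated as holes consisting of one point, which does not change $d$.

\subsection{Hierarchies of clusters}

We use two known results. First, in $O(N\log N)$ time one can compute a planar graph $G$ on $W$ whose edges are segments in $P$, and whose distances are within a constant factor of $d$~\cite{Chew}. Second, there is a constant $b_0$ with the following property~\cite{KPR,KLMN}; see~\cite{Filtser} for an explicit proof. For any weighted planar graph and any $R>0$, there are a fixed constant number of vertex partitions such that any two vertices in a common part are at distance at most $b_0R$, and every ball of radius $R$ is contained in a part of one of the partitions. The partitions result from a constant number of rounds, each of which cuts every component into annuli around a vertex. If no edge is longer than $R$, Dijkstra's algorithm thus computes them in $O(N'\log N')$ time for a graph of size $N'$.

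A \emph{hierarchy} is a rooted tree with leaf set $W$ in which every internal node has at least two children. We identify a node $A$ with the set of leaves below it, and fix one of them as its \emph{representative}. The node has a label $\Gamma(A)$ that is at least its geodesic diameter. Leaves have label $0$, and the label of a child is at most half that of its parent.

\begin{lemma}\label{lem:hier}
There is a constant $\beta\ge4$ such that in $O(N\log^2N)$ time we can compute $O(1)$ hierarchies with the following property. For all $u,u'\in W$, one of them has $\Gamma(\lca(u,u'))\le\beta\,d(u,u')$.
\end{lemma}
\begin{proof}
We follow the usual bottom-up construction~\cite{BFN}, with edge contractions as in~\cite{MS}. Let $b=4(b_0+1)$. An edge of $G$ is \emph{live} at $R$ if its length lies in $(R/(2bN),R]$. The first \emph{level} is the length of the shortest edge. The level after $R$ is the smallest number that is at least $bR$ and at which some edge is live.

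At level $R$, contract the edges that are too short to be live, delete those that are too long, and compute the partitions described above. We view them as partitions of $W$. The contracted edges on a simple path have total length at most $R$, so each part has diameter at most $(b_0+1)R$ in $G$. Each ball of radius $R$ in $G$ still lies in a part of one partition.

Hierarchy $j$ starts with singleton clusters, and each cluster has one of its points as its center. At level $R$ we merge the clusters whose centers lie in a common part of partition $j$. A merged cluster gets label $bR/2$ and keeps one of the centers. The older clusters have diameter at most $R/2$ in $G$, so the new diameter is at most $(b_0+1)R+R\le bR/2$. After the last level, any remaining clusters are joined under a root with a sufficiently large label.

Let $x=d_G(u,u')>0$. The longest edge on a shortest path from $u$ to $u'$ has length in $(x/N,x]$, so it is live throughout $[x,2bx]$. Hence there is a level $R\in[2x,2bx]$. Just before this level, in every hierarchy, the centers of the clusters of $u$ and $u'$ are within distance $R$ of $u$. So in one hierarchy $u$ and $u'$ share a cluster after this level, and its label is at most $b^2x=O(d(u,u'))$.

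After each level, a contracted vertex holds at most one center per hierarchy. We therefore only need to touch the live edges and the newly contracted ones. Every edge is live at $O(\log N)$ levels, which gives the time bound.
\end{proof}

\subsection{Searching at a single scale}

\subparagraph{Separators.}
Compute a shortest path tree from a vertex $r_0$ to all points of $W$~\cite{HS}. Enclose $P$ in a triangle, and triangulate this triangle using the points of $W$, the edges of $P$, and the tree edges. Attach the three outer corners to the tree by edges of the triangulation. The duals of the non-tree edges form a tree $T^*$ of degree at most three on the faces. Assign every point of $W$ to one incident face.

The \emph{separator} of a face $\tau$ consists of the edges of $\tau$ that lie in $P$, and the parts in $P$ of the tree paths from the corners of $\tau$ to $r_0$. These are at most six shortest paths. Suppose that $x$ or $y$ is assigned to $\tau$, or that they are assigned to different components of $T^*-\tau$. Then every path in $P$ from $x$ to $y$ meets the separator. Indeed, in the first case an endpoint lies on it, and in the second case the fundamental cycle of an edge of $\tau$ separates the two faces.

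\begin{lemma}\label{lem:scale}
Let $X\subseteq W$ have diameter at most $\Delta$, and let $\delta=\Delta/k$. Suppose that each $x\in X$ has a fixed positive integer weight $\wt(x)$, with total $\wt(X)\le N$, and a changing key $\kappa(x)\in\{0,\dots,k,\infty\}$. There is an integer function $\lambda$ with
\[ d(x,y)\le\delta\lambda(x,y)\le d(x,y)+5\delta\qquad(x,y\in X), \]
and a structure of size $O(k|X|)$ that can
\begin{itemize}
\item change $\kappa(x)$ in $O(k\log(\wt(X)/\wt(x)))$ time,
\item test, given $x$ and an integer $T$, whether $\lambda(x,y)+\kappa(y)\le T$ for some $y$, in $O(k\log N)$ time, and
\item report such a point $y$ in $O(k\log k\log N)$ time.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Decomposition.} We build a tree whose nodes $\nu$ correspond to sets $X_\nu\subseteq X$, with $X$ at the root. If $|X_\nu|\le k$, then $\nu$ is a leaf. Otherwise we choose a centroid $\tau_\nu$ of $T^*$ with respect to $X_\nu$, using the weights at even depths and unit weights at odd depths. The children of $\nu$ are the nonempty subsets of $X_\nu$ assigned to the components of $T^*-\tau_\nu$. The points assigned to $\tau_\nu$ go to no child.

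Both weight and cardinality halve every two levels. So $x$ lies in $O(\log(\wt(X)/\wt(x)))=O(\log N)$ nodes. Moreover, for each $i\ge0$ it lies in at most two nodes with $2^ik<|X_\nu|\le2^{i+1}k$. Summing over $i$ shows that there are $O(|X|/k)$ internal nodes.

\emph{Portals.} Fix $x_0\in X$. Shortest paths between points of $X$ stay within distance $2\Delta$ of $x_0$. On each tree path in the separator of $\tau_\nu$, keep the points $z$ with $|d(r_0,z)-d(r_0,x_0)|\le2\Delta$. On each edge of $\tau_\nu$ in it, keep the points with $|x_0z|\le2\Delta$. What remains are at most six \emph{tracks} of length at most $4\Delta$. On each track place $O(k)$ portals $a_1,a_2,\dots$ at spacing at most $\delta$, including its ends.

Let $\tilde d$ satisfy $d\le\tilde d\le(1+\frac1{3k})d$, and put $f(x,a)=\min\{3k,\lceil\tilde d(x,a)/\delta\rceil\}$. This exceeds $\min\{3k,d(x,a)/\delta\}$ by an amount in $[0,2]$. In particular,
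\begin{equation}\label{eq:lip}
|f(x,a_{i+1})-f(x,a_i)|\le3.
\end{equation}
Let $\lambda(x,y)$ be the minimum of $f(x,a)+f(y,a)$ over all portals $a$ of nodes containing both points, and of $f(x,y)$ if they share a leaf. Consider the lowest node containing $x$ and $y$. Either it is a leaf, or a shortest path from $x$ to $y$ meets one of its tracks within distance $\delta/2$ of a portal. In both cases $\lambda(x,y)\le d(x,y)/\delta+5<3k$. The minimum therefore involves no truncated value, so also $\lambda(x,y)\ge d(x,y)/\delta$.

\emph{Storing distances.} Each leaf stores $f$ for all its pairs, which takes $O(k|X|)$ words in total. For each track of $\nu$ and each $x\in X_\nu$, we store the differences in~\eqref{eq:lip}, and the value $f(x,a_i)$ itself at every $(\log k)$-th portal, starting with the first. This takes $O(k)$ bits. We can decode the whole sequence in $O(k)$ time and one value in $O(\log k)$ time. We number $X$ so that every $X_\nu$ is an interval, and pack the strings of a track in this order. Each point contributes $O(k\log N)$ bits, which is $O(k)$ words.

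\emph{Counters.} Every track has a grid of $O(k^2)$ cells. A point $y\in X_\nu$ with a finite key \emph{occupies} the cells $(i,\kappa(y)+f(y,a_i))$ for all $i$. We divide $X_\nu$ into consecutive \emph{batches} of $k\lceil\log N\rceil$ points, of which the last may be smaller. For each cell and batch, we count the points of the batch that occupy the cell. Each cell keeps a doubly linked list of the batches with nonzero count. There are $O(|X|/k)$ internal nodes and $\sum_\nu|X_\nu|=O(|X|\log N)$, so there are $O(|X|/k)$ batches. The counters thus take $O(k|X|)$ words. Changing $\kappa(x)$ costs $O(k)$ time per node containing $x$.

\emph{Tests.} We scan the leaf containing $x$, if any, and then each track of each node containing $x$. On one track, put $h_y(i)=f(x,a_i)+f(y,a_i)+\kappa(y)$. Suppose that $h_y(i)\le T$ for some $i$, and take the first such $i$. By~\eqref{eq:lip}, either $i=1$ or $h_y(i)>T-6$. It therefore suffices to inspect the cells $(1,j)$ with $j+f(x,a_1)\le T$, and the cells $(i,j)$ with $T-6<j+f(x,a_i)\le T$. These are $O(k)$ cells, and any occupied one proves that the answer is yes. To report a point, take a batch from the list of that cell and decode one value for each of its points.
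\end{proof}

\subsection{Searching at all scales}

We now store a dynamic set of $M$ tokens of sites. Each is either \emph{global} or has a range $r$. A token is \emph{active} for $D$ if it is global or $D\le r\le7D$. By an \emph{estimate} for a site $s$ we always mean a number that is at least the distance from the query point to $s$.

\begin{lemma}\label{lem:tokens}
The tokens can be stored in $O(Nk\log k+M)$ space, with updates in $O(k\log k\log N+\log M)$ time for a global token and $O(k\log N+\log M)$ time for any other.

A query consists of $D>0$ and $a$ tokens of a point $q$, and takes $O(a\log M+\min\{a+k,\,a\log k\}\cdot k\log N)$ time. It returns a site with an estimate, or nothing. If $u'$ is one of the query tokens, $u$ is an active token of a site $s$, and
\[ L:=d(q,u')+d(u',u)+d(u,s)\le D, \]
then it returns an estimate of at most $L+O(D/k)$.

The empty structure can be built in $O(Nk^2\log^2N\log(Nk))$ time.
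\end{lemma}
\begin{proof}
We do the following for each hierarchy of Lemma~\ref{lem:hier}. All tokens are kept in a balanced search tree in leaf order, augmented with subtree minima of the offsets. For any node $A$, this yields a token in $A$ of least offset in $O(\log M)$ time.

\emph{Groups.} A \emph{group} is a pair $(A,\Delta)$ of an internal node $A$ and a \emph{scale} $\Delta=2^i\Gamma(A)$, with $0\le i\le\log k$. Unless $A$ is the root, we also require that $\Delta$ is at most half the label of its parent. Along a path from a leaf to the root, the scales of successive groups at least double.

The \emph{clients} of $(A,\Delta)$ are the maximal nodes in the subtree of $A$ with label at most $\delta=\Delta/k$. They partition $A$. A client is \emph{heavy} if it contains more than half of $A$, and \emph{light} otherwise. If $x\ne A$ is a client and its parent has label $\Gamma$, then $\Gamma\le\Delta<k\Gamma$. So every node is a client of $O(\log k)$ groups, and there are $O(N\log k)$ clients in total.

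For each group we apply Lemma~\ref{lem:scale} to the representatives of its clients, where client $x$ has weight $|x|$. Every client also stores the distance $\tilde d$ from its representative to that of the heavy client, if there is one. This takes $O(Nk\log k)$ space. With jump pointers and binary search, we find the ancestor of a leaf with a given label bound, its groups near a given scale, and its clients in them, in $O(\log(Nk))$ time.

\emph{Updates.} A token with offset $\omega$ is \emph{registered} in a group of scale $\Delta$ if it lies in a light client of the group, $\omega\le\Delta$, and it is global or its range $r$ satisfies $r/7\le\Delta\le\beta r$. For each $j\in\{0,\dots,k\}$, a client counts its registered tokens with $\lceil\omega/\delta\rceil=j$. Its key is the least $j$ with a nonzero count, or $\infty$ if there is none, and we recompute it in $O(k)$ time. A token with a range is registered in $O(1)$ groups, which gives its update time.

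For a global token $u$, let $(A_1,\Delta_1),(A_2,\Delta_2),\dots$ be the groups containing $u$ by increasing scale, and let $x_j$ be its client in the $j$-th group. For $j>\log k$ we have $\Gamma(A_{j-\log k})\le\Delta_j/k$, and hence $A_{j-\log k}\subseteq x_j$. Therefore
\[ \sum_j\log_2\frac{|A_j|}{|x_j|}\le\log k\cdot\log N. \]
The term of a light client is at least $1$, so Lemma~\ref{lem:scale} bounds the total cost of the key changes by $O(k\log k\log N)$. To visit only the light clients, each node lists the groups in which it is a light client, and points to its nearest ancestor with a nonempty list.

\emph{Queries.} For each hierarchy and each query token $u'$, with offset $\omega'$, we consider three kinds of candidates. The last two are taken for each of the $O(1)$ groups that contain $u'$ and have scale in $[D,\beta D]$. In such a group, $x$ denotes the client containing $u'$. We write $\omega$ for the offset of the candidate.
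\begin{enumerate}
\item The token of least offset in the highest ancestor of $u'$ with label at most $D/k$. Its estimate is $\omega'+D/k+\omega$.
\item The token of least offset in the heavy client $y$. Its estimate is $\omega'+2\delta+\tilde d(x,y)+\omega$.
\item The token of least offset in a client $y$ that minimizes $\lambda(x,y)+\kappa(y)$. Its estimate is $\omega'+\delta(2+\lambda(x,y)+\kappa(y))$.
\end{enumerate}
All three are valid estimates by the triangle inequality.

Let $u'$, $u$, and $L$ be as in the statement. Choose a hierarchy with $\Gamma(\lca(u,u'))\le\beta D$, and let $A$ be the highest ancestor of $u'$ with label at most $\beta D$. It contains $u$. If $\Gamma(A)\le D/k$, the first candidate has estimate at most $L+D/k$. Otherwise let $i\ge0$ be minimal with $\Delta:=2^i\Gamma(A)\ge D$. Then $i\le\log k$, and either $i=0$ or $\Delta<2D\le\beta D/2$. So $(A,\Delta)$ is a group with $\Delta\in[D,\beta D]$. If $u$ lies in its heavy client, the second candidate has estimate at most $L+5\delta$. If not, then $u$ is registered in this group, because it is active and its offset is at most $D$. The third candidate then has estimate at most $L+10\delta$, which is at most $2D$ by the choice of $k$.

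It remains to find a good candidate of the third kind in the $O(a)$ groups. One way is binary search in each, which uses $O(a\log k)$ tests. The other way keeps one threshold $U$, initially $2D$, and handles the groups in turn. While the current group has an estimate of at most $U$, which takes one test to decide, we remember this test and decrease $U$ by $D/k$. This uses $O(a+k)$ tests. If the best estimate is at most $2D$, then the threshold of the last successful test exceeds it by at most $D/k$, and we use that threshold as the estimate. Either way we report a client only once, at the end.

\emph{Construction.} The dominant cost is evaluating $\tilde d$. There are $O(N\log k)$ portals and $O(Nk\log k\log N)$ pairs to evaluate. We use the oracle of~\cite{LST} with error $1/(3k)$, which is built in $O(Nk^2\log^2N\log(Nk))$ time. In $O(k^2\log N)$ time, it computes for a point $O(k)$ weighted anchors on each of $O(\log N)$ paths. Its answer for two points is the length of the best connection through two anchors on a common path, or their Euclidean distance if they share a triangle of its subdivision. We compute and sort the anchors once per point. A pair then takes $O(k\log N)$ time by merging. The oracle is discarded afterwards.
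\end{proof}

\section{Dynamic nearest neighbor searching}\label{sec:nn}

\subsection{Rough Euclidean neighbors}

We will search in the shuffle orders of a few shifted quadtrees, following Chan~\cite{Chan}. Since we cannot read the bits of a coordinate, we first construct a substitute for the shifted dyadic subdivisions of the line. In the next lemma the nodes of a tree are real numbers, and the length of an edge is the distance between its ends.

\begin{lemma}\label{lem:line}
For a growing set of $m$ real values, we can maintain two rooted trees of size $O(m)$ that contain all the values as nodes and change only by gaining leaves, such that
\begin{enumerate}
\item every edge is at least four times as long as each edge directly below it, and
\item for any values $x,x'$, in one of the trees all edges on the path from $x$ to $x'$ have length at most $96|x-x'|$.
\end{enumerate}
An insertion adds $O(1)$ nodes and takes $O(\log m)$ time.
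\end{lemma}
\begin{proof}
\emph{The first tree.} Every value $x$ owns a half-open interval $I_x\ni x$, and any two of these intervals are nested or disjoint. Their finite endpoints are called \emph{cuts}. The first value is the root and owns $\mathbb R$. The parent of a new value $x$ is the owner $y$ of the smallest interval containing $x$. Let $\ell(x)=|x-y|$, and let $c^-\le x<c^+$ be the neighboring cuts, possibly infinite. The right end of $I_x$ is $c^+$ if $c^+-x\le\ell(x)/4$, and a new cut at $x+\ell(x)/8$ otherwise. The left end is chosen symmetrically.

By induction, $[c^-,c^+)$ contains no older value other than $y$, and $y\notin I_x$. So the values in $I_x$ are always exactly the nodes in the subtree of $x$. Property~1 holds because $I_x$ stays within distance $\ell(x)/4$ of $x$.

\emph{The second tree.} Its nodes are all values and cuts, in order of creation, where a value precedes the cuts created for it. A number that occurs again is not added again. Let $\gamma(o)$ be the distance from node $o$ to the nearest older node, with $\gamma=\infty$ for the root. The parent of $o$ is the nearest older node $c$ with $|o-c|\le\gamma(c)/4$. The edge above $c$ has length at least $\gamma(c)$, so Property~1 holds. We find the parent in a search tree that stores subtree maxima of $c+\gamma(c)/4$ and subtree minima of $c-\gamma(c)/4$.

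\emph{Cuts are isolated.} We claim that if $x$ has parent $y$ in the first tree, then each end $c$ of $I_x$ satisfies $\gamma(c)\ge|c-y|/9$. Since $|c-y|\ge\frac34\ell(x)$, this implies
\begin{equation}\label{eq:cut}
\gamma(c)\ge\ell(x)/12.
\end{equation}
A new cut has $\gamma(c)=\ell(x)/8$ and $|c-y|\le\frac98\ell(x)$, as required. An old cut is an end of the interval of an older child of $y$, or an end of $I_y$. In the first case the claim holds by induction. In the second, \eqref{eq:cut} for $y$ gives $\gamma(c)\ge\ell(y)/12\ge|c-y|/3$.

\emph{Property 2.} Let $r=|x-x'|>0$. Suppose that the path from $x$ to $x'$ in the first tree contains the edge above a node $z$ with $\ell(z)>96r$. Exactly one of $x,x'$ lies in $I_z$, so an end $c$ of $I_z$ is within distance $r$ of both. By~\eqref{eq:cut}, $\gamma(c)>8r$. We show that in the second tree both values reach $c$ along edges of length at most $2r$.

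Let $o_0,o_1,\dots$ be the path from $x$, or from $x'$, towards the root. Suppose that $o_i\ne c$ and $|o_i-c|\le2r$. Then $o_i$ is younger than $c$, and $c$ is eligible as its parent, so $|o_i-o_{i+1}|\le2r$. If $o_{i+1}\ne c$, then it is within distance $4r$ of $c$ and thus also younger than $c$. Hence $|o_i-o_{i+1}|\le\gamma(o_{i+1})/4\le|o_{i+1}-c|/4$. By Property~1, $|o_0-o_{i+1}|\le|o_{i+1}-c|/3$, and so $|o_{i+1}-c|\le3r/2$. The argument therefore repeats until the path reaches $c$.
\end{proof}

\begin{lemma}\label{lem:euclid}
There is a constant $c_1$ for which the following holds. We can store $m$ points in the plane, each belonging to $O(1)$ classes, in $O(m)$ space and with $O(\log m)$ worst-case update time. Given a point and a class, we can find a $c_1$-approximate Euclidean nearest neighbor in that class in $O(\log m)$ worst-case time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:line} to each coordinate. For one of the trees, let $\mu(x,x')$ be the length of the longest edge between $x$ and $x'$. This is an ultrametric, its values never change, and $|x-x'|\le\frac83\mu(x,x')$ by Property~1.

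We represent $\mu$ by a binary tree. Above a leaf for each node $y$ we place a chain with one node per child of $y$, labeled and sorted by edge length, and we hang the subtree of that child from this node. Then $\mu$ is the label of the lowest common ancestor. A new node requires a search among its siblings, one edge subdivision, and one new leaf. Dynamic lowest common ancestors~\cite{CH} and order maintenance on the Euler tour~\cite{DS} support these changes in $O(1)$ worst-case time. They let us evaluate $\mu$ and compare leaves in left-to-right order in $O(1)$ time.

Choose one tree per coordinate, in one of four ways. The maximum of the two values of $\mu$ is an ultrametric on the points. Compare two points by the leaf order of the coordinate that attains this maximum, preferring the first coordinate in a tie. This is a linear order in which every ball is an interval: a ball is a product of two balls, and we order its maximal proper sub-balls lexicographically. We keep every class in a search tree for each of the four orders.

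The predecessor or the successor of a query point is nearest to it in the corresponding ultrametric. All four ultrametrics are at least $3/8$ times the $L_\infty$ distance, and for each pair of points one of them is at most $96$ times that distance. So the best of the eight candidates is a constant-factor approximation. A query inserts its coordinates temporarily and then undoes its memory writes. A deletion removes the point from the search trees but leaves its coordinates in place. Global rebuilding in the background~\cite{Overmars} keeps the size $O(m)$ and preserves the worst-case bounds.
\end{proof}

\subsection{Rough geodesic neighbors}

\begin{lemma}\label{lem:rough}
There is a constant $c_0$ and a structure of size $O(n+m)$ that supports updates of $S$ and the following query in $O(\log(n+m))$ worst-case time: given $z\in P$, return a site with an estimate of at most $c_0\,d(z,S)$. It can be initialized in $O(n\log^2n)$ time.
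\end{lemma}
\begin{proof}
For each edge $e$ of $P$, fix an axis-parallel direction $u_e$ within $45^\circ$ of its outward normal. Let $S_e$ be the set of sites whose ray in direction $u_e$ first leaves $P$ through the interior of $e$. A site lies in at most four such sets, which we find by ray shooting. We store $S$ and all sets $S_e$ as classes in Lemma~\ref{lem:euclid}. We also store the Euclidean Voronoi diagram of the edges~\cite{Yap}. It gives the point $y$ of $\partial P$ nearest to $z$, and an edge $e$ containing $y$. We return the best of the following candidates.
\begin{enumerate}
\item For each hierarchy on $V$, the site $s$ that minimizes the maximum of $\Gamma_s:=\Gamma(\lca(v(z),v(s)))$ and $\rho(s)$. Its estimate is $\rho(z)+\Gamma_s+\rho(s)$.
\item The approximate Euclidean neighbor $s$ of $z$ in $S$, provided that $|zs|\le|zy|$. Its estimate is $|zs|$.
\item The approximate Euclidean neighbor $s$ of $z$ in $S_e$. If its ray meets $e$ in $s'$, its estimate is $|zy|+|ys'|+|s's|$.
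\end{enumerate}
Each estimate bounds the length of a path in $P$.

To find the first candidate, keep the sites in a balanced search tree in the leaf order of $v(s)$, with subtree minima of $\rho$. As we move away from $v(z)$ to one side, $\Gamma_s$ never decreases and the running minimum of $\rho$ never increases. The optimum on that side is attained where these two sequences cross, or one step earlier. We locate the crossing by scanning $O(\log m)$ canonical subtrees and descending into one of them, with one constant-time $\lca$ query per step.

Let $s^*$ be a site nearest to $z$, and let $r=c_1d(z,s^*)$. If $\rho(z)\le6r$, then $\rho(s^*)\le7r$ and $d(v(z),v(s^*))\le14r$. So a candidate of the first kind has estimate $O(r)$. Assume from now on that $\rho(z)>6r$. If $|zy|\ge r$, the second candidate is accepted and has estimate at most $r$.

Finally, suppose that $|zy|<r$. For a point $x$ with $|zx|\le r$, let $x'$ be its projection along $u_e$ on the line through $e$. Then $|xx'|\le2\sqrt2r<3r$ and $|yx'|\le5r$. Walking from $z$ to $y$ and then along this line to $x'$ takes length at most $6r<\rho(z)$, so the walk meets no vertex. Thus $x'$ is interior to $e$, and $d(z,x')<\rho(z)$. For $x=s^*$, Observation~\ref{obs:triangle} shows that $s^*$ sees $x'$, and hence $s^*\in S_e$. The third candidate is therefore within Euclidean distance $r$ of $z$, and its estimate is at most $9r$.
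\end{proof}

\subsection{Walking towards a visible site}

\begin{lemma}\label{lem:walk}
Given $q$ with $d^*>0$, in $O(k\log k\log(n+m))$ time we can compute a site with an estimate that has the following property. Suppose that $s^*$ is visible from $q$ and lies in a narrow cone $C_q$ whose gateway does not exist or is deeper than $s^*$. Then the estimate is at most $(1+O(1/k))d^*$.
\end{lemma}
\begin{proof}
In each narrow cone we choose a segment in $P$ that starts at $q$. If the cone has a gateway, the segment ends there. Otherwise it is the longer of the visible parts of the two bounding rays. Let $z(t)$ be the point at distance $t$ along the segment, and let $t_0=0$. In step $j$, we query Lemma~\ref{lem:rough} at $z(t_j)$ and obtain a site with an estimate $a_j$. Then $t_j+a_j$ is an estimate for this site from $q$. We set $t_{j+1}=t_j+a_j/(2c_0)$, and stop after $O(\log k)$ steps or when we pass the end of the segment. We return the best estimate over all cones and steps.

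Consider the cone in the statement. Its segment is at least as deep as $s^*$. This is clear if there is a gateway. If there is none, all rays of the cone leave $P$ through one edge, so the largest visible depth is attained on a bounding ray. Let $z(t^*)$ have the same depth as $s^*$, and put $\eta=4\pi d^*/k$. Lemma~\ref{lem:cone} gives $d(z(t^*),s^*)\le\eta$, and hence $|t^*-d^*|\le\eta$.

Write $g_j=t^*-t_j$. No site is closer to $q$ than $d^*$, so as long as $g_j\ge0$ we have
\[ g_j-\eta\le d(z(t_j),S)\le g_j+\eta. \]
If $g_j\ge2\eta$, the length of the next step thus lies between $g_j/(4c_0)$ and $3g_j/4$. Since $g_0=O(k\eta)$, after $O(\log k)$ steps we have $0\le g_j<2\eta$. At that moment $t_j+a_j\le d^*+\eta+3c_0\eta$.
\end{proof}

\subsection{The final data structure}\label{sec:final}

We store the structures of Section~\ref{sec:cones}, the rough structure of Lemma~\ref{lem:rough}, and the structure of Lemma~\ref{lem:tokens} with $W=V$. A site $s$ contributes $v(s)$ as a global token, and each of its $O(k)$ gateways as a token with its range.

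\subparagraph{Space and construction time.}
There are $O(km)$ tokens, so the space is $O(nk\log k+km)$. The construction time is dominated by that of Lemma~\ref{lem:tokens}.

\subparagraph{Answering a query.}
We first query the rough structure. If its estimate is zero, we are done. Otherwise let $D$ be twice this estimate, so that $2d^*\le D\le2c_0d^*$. We query Lemma~\ref{lem:tokens} with $D$ and the gateways of $q$ in the narrow cones, run Lemma~\ref{lem:walk}, and return the answer with the smaller estimate. This takes $O(k^2\log n+k\log k\log m)$ time.

If the hypothesis of Lemma~\ref{lem:walk} holds, the answer is good. If it fails, there is a vertex $w$ with
\[ d(q,w)+d(w,s^*)\le(1+O(1/k))d^*. \]
Indeed, if $q$ does not see $s^*$, we take a vertex on the shortest path. If it does, we take the gateway of a narrow cone containing $s^*$ and apply Lemma~\ref{lem:cone}. By Lemma~\ref{lem:gateways}, some query token $u'$ and some active token $u$ of $s^*$ have detour $O(D/k)$ to $w$. Therefore
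\[ d(q,u')+d(u',u)+d(u,s^*)\le d^*+O(D/k)\le D. \]
Lemma~\ref{lem:tokens} then returns an estimate of at most $d^*+O(D/k)$, which is at most $(1+\eps)d^*$ by the choice of $k$.

\subparagraph{Updates.}
We compute the tokens of the site in $O(k\log n)$ time. The global token costs $O(k\log k\log n+\log(km))$ time, and each of the others costs $O(k\log n+\log(km))$. Together with the rough structure, this is $O(k^2\log n+k\log m)$. As $k=\Theta(1/\eps)$, this completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:compare}
We compare these bounds with those of~\cite{LST}. For queries, note that $k\log k\log m=O(k^2+k\log^2m)$. In the amortized sense our deletions take $O(k\log m)$ time, because the term $k^2\log n$ can be charged to the insertion of the same site. Our space bound is at most theirs if $k\le n$. If $k>n$, we replace Lemma~\ref{lem:tokens} by a table of all $n^2$ distances between vertices and one heap of offsets per vertex. This gives $O((n+m)k)$ space within the same time bounds. Our construction time equals the one derived in Section~5.3 of~\cite{LST}; the statement of their main theorem omits the factor $\log(n/\eps)$.
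\end{remark}

\subsection{Reducing the dependence on $\eps$}\label{sec:steiner}

One factor $k$ in the running times is the number of tokens per point. We remove it by adding Steiner points. Consider every node $A$ of every hierarchy on $V$, and every positive radius $R$ of the form $2^i\Gamma(A)$ with $0\le i\le\log k$, or $2^{-i}\Gamma(\mathrm{parent}(A))$ with $0\le i\le\log(\beta k)+1$. Cover the disk of radius $5R$ around the representative of $A$ by a square grid of spacing $R/k$. Let $W$ consist of $V$ and all grid points that lie in $P$. Then $N=O(nk^2\log k)$.

The tokens of a point $p$ are now $v(p)$ and a geodesically nearest point of $W$. If at most $c_2$ narrow cones have a gateway, for a suitable constant $c_2$, these gateways are tokens as well. With the geodesic Voronoi diagram of $W$, we find all tokens in $O(k\log n+\log N)$ time.

\begin{lemma}\label{lem:steiner}
For all $p\in P$ and $w\in V$, one of these $O(1)$ tokens of $p$ has detour $O(d(p,w)/k)$ to $w$.
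\end{lemma}
\begin{proof}
Write $v=v(p)$ and $\rho=\rho(p)\le d(p,w)$. The detour of $v$ is at most $\min\{2\rho,d(v,w)\}$, so we may assume that $\rho/k<d(v,w)<k\rho$. In some hierarchy, the label of $\lca(v,w)$ then lies in $(\rho/k,\beta k\rho)$. Let $A$ be the highest ancestor of $v$ with label at most $\rho$. Either $\Gamma(A)>\rho/k$, or the label of its parent lies in $(\rho,\beta k\rho)$. In both cases $A$ has a grid with $R\in(\rho/2,\rho]$. Its center is within distance $2\rho<4R$ of $p$. So the grid covers the disk of radius $2g$ around $p$, where $g=R/k$ is its spacing.

If $p$ sees a grid point within distance $2g$, the nearest point of $W$ has detour at most $4g$, and we are done. Assume that it sees none. The segment to a grid point within distance $g$ then leaves $P$ through an edge $e$. There is also a grid point within distance $2g$ of $p$ that lies strictly on the inner side of the line through $e$. The segment to that point leaves $P$ through another edge $e'$. Thus $p$ sees points of two distinct edges within distance $2g$.

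Let $B$ be the Euclidean disk of radius $\rho/2$ around $p$. All points of $e\cap B$ and $e'\cap B$ are at geodesic distance at most $\rho/2+4g<\rho$ from $p$. So neither edge ends in $B$, and both chords are entirely visible from $p$. Each chord blocks an interval of directions of measure $\pi-O(g/\rho)=\pi-O(1/k)$. (If $p$ lies on a chord, it blocks the directions that point out of $P$.) The two intervals have disjoint interiors, since both chords are visible. Every visible vertex lies outside $B$, so its direction lies in one of the two remaining intervals, whose total measure is $O(1/k)$. Hence only a constant number $c_2$ of narrow cones can have a gateway. These gateways are tokens, and the first part of Lemma~\ref{lem:gateways} applies.
\end{proof}

We now use the structure of Section~\ref{sec:final} with this set $W$, use the new tokens for both sites and queries, and make all tokens of sites global. Correctness follows as before, with Lemma~\ref{lem:steiner} in place of Lemma~\ref{lem:gateways}. In Lemma~\ref{lem:tokens} we have $a=O(1)$ and $M=O(m)$. So the space is $O(nk^3\log^2k+m)$, and every operation takes $O(k\log k\log(k(n+m)))$ time. The construction takes $O(nk^4\log^4(nk))$ time. This proves Theorem~\ref{thm:fast}.

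\subsection{Lower bounds}\label{sec:lower}

The following standard arguments use Ben-Or's theorem~\cite{BenOr}: an algebraic computation tree that decides a subset of $\mathbb R^j$ with $K$ connected components has depth $\Omega(\log K-j)$.

\begin{proposition}
Fix $\eps$. In the algebraic computation tree model, reporting an $\eps$-close site takes $\Omega(\log(n+m))$ time in the worst case, even for a static set of $m\ge2$ sites. If queries in a convex domain take $O(\sqrt m)$ time, then insertions take $\Omega(\log m)$ amortized time.
\end{proposition}
\begin{proof}
A query at a site must return a site at that location. So there can be $m$ different answers, which needs depth $\Omega(\log m)$.

Next, let $P$ consist of two combs whose $\Theta(n)$ teeth cross the horizontal axis alternately, joined by a very long corridor. Put one site in each comb and all others in the middle of the corridor. A query in a tooth must return the site of its own comb. The set of $x$ for which the query $(x,0)$ returns the first site therefore has $\Omega(n)$ components, which needs depth $\Omega(\log n)$.

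Finally, insert sites $(x_1,0),\dots,(x_m,0)$ in a large square, and query the points $(j,0)$ for $j=1,\dots,\lfloor\sqrt m\rfloor$. This decides whether all $x_i$ differ from all these $j$, and the set of such inputs has $m^{\Omega(m)}$ components. The total time is thus $\Omega(m\log m)$, while the queries take only $O(m)$.
\end{proof}

\end{document}
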